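\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\TE}{\mathrm{TE}}
\newcommand{\VM}{V^{\mathrm M}}
\newcommand{\VS}{V^{\mathrm S}}
\newcommand{\VT}{V^{\mathrm T}}
\newcommand{\VO}{V^{\mathrm O}}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bbeta}{\boldsymbol\beta}
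\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\bzeta}{\boldsymbol\zeta}

\title{Optimal Rank-Only Grading without Monotone Prizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer assigns $N$ fixed prizes in an all-pay contest with private
abilities and observes only the ranking of efforts. Liu and Lu (2026) show
that pooling adjacent ranks maximizes expected total effort when better ranks
must receive weakly larger expected prizes. We solve the problem without this
requirement. Among rules with a strictly increasing equilibrium, the optimum
is found by correcting the rank coefficients with the moments of a measure
that has at most $N/2$ atoms, and then sorting them. With distinct prizes, it
is strictly better than adjacent pooling exactly when rank ironing changes one
of the first $N-2$ coefficients. We also characterize all symmetric equilibria
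of all rank-prize rules, including those with ties, and the optimum over them.
This optimum is at most $N-1$ times the monotone one, and the factor is sharp.
Finally, for arbitrary ordinal rules and arbitrary equilibria, we determine
the largest possible ratio for every prize vector up to an absolute additive
constant.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An organizer who hands out posts, scholarships, or seats often cannot alter
the rewards and cannot measure performance on an absolute scale. She can only
order the candidates and decide which reward goes with which place. It is
customary to assume that a better place never carries a smaller expected
reward. This paper asks what that assumption costs and what the organizer
should do without it.

The grading literature begins with \citet{MoldovanuSelaShi2007}, who choose
status categories in the contest model of \citet{MoldovanuSela2001}.
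\citet{Goel2025} studies grades that are valuable as signals of ability.
\citet{LiuLu2026} place both problems in a model with an arbitrary fixed prize
vector and an arbitrary smooth ability distribution. Their rank-only theorem
attaches a coefficient to each rank, irons these coefficients with the
pool-adjacent-violators algorithm (PAVA), and shares the prizes uniformly
within the resulting blocks. The theorem has two restrictions. Expected prizes
must be monotone in rank, and contestants must play the symmetric strictly
increasing equilibrium.

Incentives do not call for the first restriction. A contestant chooses effort
before she knows her rank, so she cares about an average of the prizes at
several ranks. This average can rise with effort even when the prizes are out
of order. In the five-contestant example of \citet{LiuLu2026}, with prizes
$(4,3,2,1,0)$, PAVA gives the ranks the expected prizes $(4,2,2,2,0)$. The
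deterministic assignment $(4,2,1,3,0)$ also has a unique symmetric equilibrium,
which is strictly increasing, and it yields more effort.

Our first set of results keeps the strictly increasing equilibrium and drops
monotonicity. Theorem~\ref{thm:moment} gives the exact optimum. Rank ironing is
replaced by a more limited correction, generated by a measure on ability
quantiles, and prizes are matched to the corrected coefficients in whatever
order these appear. Corollary~\ref{cor:iff} shows that the improvement is the
normal case. If the prizes are distinct, PAVA remains optimal only when
ironing leaves all but the last two coefficients unchanged.

Our second set of results drops the equilibrium restriction as well. A
nonmonotone rule can induce intervals of types to choose the same effort.
There are at most $N/2$ such intervals, and the equilibrium conditions are
linear in the prizes. Theorem~\ref{thm:ties} uses this to characterize the
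optimum over all rank-prize rules and all symmetric equilibria.
Theorem~\ref{thm:sharp} shows that this optimum can exceed the PAVA value by a
factor arbitrarily close to $N-1$, and never by more.
Theorem~\ref{thm:ordinal} then allows every rule that depends only on the
ordering of efforts, and every equilibrium, including asymmetric ones. For
this class we do not obtain the exact optimum. We show that its largest ratio
to the PAVA value is $2\kappa(\bv)+O(1)$, where $\kappa(\bv)\in[1,N-1]$ is an
explicit function of the prizes and the error is bounded uniformly in $N$ and
$\bv$.

\paragraph{Related literature.}
The closest work is \citet{LiuLu2026}, whose model we use. Ironing by rank
appears earlier in \citet{ChawlaHartlineNekipelov2014}, who optimize over
position auctions with monotone weights and allow weight to be discarded. They
also prove that rank-based auctions earn a quarter of the revenue of the best
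auction that neither irons nor sets a reserve in the top $1/N$ of quantiles.
One step in the proof of Theorem~\ref{thm:ordinal} is a comparison of that
kind. The top quantiles, which their bound leaves out, are the source of our
large ratios. We know of no earlier solution of the design problem with
nonmonotone rank prizes.

Our tools are standard. The revenue formula and ironing come from
\citet{Myerson1981}, and the use of majorization follows
\citet{KleinerMoldovanuStrack2021} and \citet{LiuLu2026}. The duality between
nonnegative polynomials and moment sequences is classical
\citep{KarlinShapley1953}.

Section~\ref{sec:model} sets up the design problems.
Section~\ref{sec:separating} treats strictly increasing equilibria, and
Section~\ref{sec:ties} treats ties and general rules.
Section~\ref{sec:conclusion} discusses what remains open. The proofs are
collected in the Appendix.

\section{Model}\label{sec:model}

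\subsection{Contestants, prizes, and rules}

The abilities of $N\ge2$ risk-neutral contestants are private and independent
draws from a distribution $F$ on $[a,b]$, where $a>0$. The distribution has a
continuous, strictly positive density. A contestant with ability $t$ who exerts
effort $e\ge0$ and wins a prize $v$ has payoff $v-e/t$. The prizes are
$v_1\ge\cdots\ge v_N\ge0$, with $v_1>v_N$, and each contestant receives exactly
one of them. The designer maximizes expected total effort, denoted by $\TE$.
We write
\[
\bar v=\frac1N\sum_{j=1}^Nv_j,\qquad D=v_1-v_N,\qquad \Delta_k=v_k-v_{k+1}.
\]

A \emph{rank-prize rule} breaks ties in effort uniformly and assigns the prizes
to the ranks by a lottery. It is summarized by the vector $\bw$ of expected
prizes, with rank $1$ the best. The feasible vectors form the convex hull
$\Wcal(\bv)$ of the permutations of $\bv$. The rule is \emph{monotone} if
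$w_1\ge\cdots\ge w_N$. More generally, an \emph{ordinal rule} maps each weak
ordering of the contestants by effort to a lottery over assignments. Such a
rule may use identities and the pattern of ties, but not effort levels.

\subsection{Four design problems}

We consider the supremum of $\TE$ over four classes of rules and Bayesian
equilibria:
\begin{itemize}[leftmargin=1.6cm]
\item[$\VM$:] monotone rank-prize rules and symmetric strictly increasing
equilibria;
\item[$\VS$:] all rank-prize rules and symmetric strictly increasing
(separating) equilibria;
\item[$\VT$:] all rank-prize rules and all symmetric equilibria, so that ties
may occur;
\item[$\VO$:] all ordinal rules and all equilibria.
\end{itemize}
Mixed strategies are allowed in the last two classes. Clearly
$\VM\le\VS\le\VT\le\VO$. The value $\VM$ is the rank-only value of
\citet{LiuLu2026}.

\subsection{Quantile notation and the monotone benchmark}

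Let $q=F^{-1}$ and $R(x)=(1-x)q(x)$. If types separate, quantile $x$ obtains
rank $j$ with probability $p_j(x)=\binom{N-1}{j-1}x^{N-j}(1-x)^{j-1}$. Its
expected prize is $P(x;\bw)=\bw\cdot\bp(x)$, where $\bp=(p_1,\ldots,p_N)$, and
\begin{equation}\label{eq:Pprime}
P'(x;\bw)=\sum_{k=1}^{N-1}(w_k-w_{k+1})b_k(x),\qquad
b_k(x)=(N-1)\binom{N-2}{k-1}x^{N-k-1}(1-x)^{k-1}.
\end{equation}
This polynomial has degree at most $N-2$ and vanishes identically only if $\bw$
is constant. Each $b_k$ is a probability density under which $1-x$ has mean
$k/N$.

Let $T_{(k)}$ be the $k$th-highest ability. Set $B_0=B_N=0$ and
\begin{equation}\label{eq:B}
B_k=N\int_0^1R(x)b_k(x)\dd x=k\,\E T_{(k+1)},\qquad k=1,\ldots,N-1.
\end{equation}
The second equality holds because $N(1-x)b_k(x)/k$ is the density of the
$(k+1)$st-highest quantile. The \emph{rank coefficients} are
$\beta_j=B_j-B_{j-1}$, so that $\bbeta\cdot\bw=\sum_k(w_k-w_{k+1})B_k$.

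Let $\widehat B:[0,N]\to\R_+$ be the least concave majorant of the points
$(k,B_k)$, and let $\widehat\beta_j=\widehat B(j)-\widehat B(j-1)$. Theorem~1
of \citet{LiuLu2026} states that
\begin{equation}\label{eq:VM}
\VM=\widehat{\bbeta}\cdot\bv=\sum_{k=1}^{N-1}\Delta_k\widehat B(k).
\end{equation}
The value is attained by the rule $\bw^{\mathrm{PAVA}}$, which permutes the
prizes uniformly within each maximal block on which $\widehat{\bbeta}$ is
constant.

\section{Optimal grading with strictly increasing effort}\label{sec:separating}

\subsection{Symmetric equilibria of an arbitrary rule}

A \emph{tie structure} $\Ical$ is a finite, possibly empty, family of disjoint
nondegenerate intervals $[\ell_m,r_m)\subseteq[0,1)$, called \emph{pools}. For
a function $g$, let $g^{\Ical}$ equal the average of $g$ on each pool and equal
$g$ elsewhere. We write strategies as functions of the quantile and identify
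strategies that agree almost everywhere.

\begin{lemma}[Symmetric equilibria]\label{lem:equilibria}
Let $\bw\in\Wcal(\bv)$ be nonconstant, and write $P=P(\cdot\,;\bw)$. The
symmetric equilibria are exactly the pure strategies
\begin{equation}\label{eq:effort}
e(x)=\int_{[0,x]}q\dd Q,\qquad Q=P^{\Ical}\text{ on }[0,1),\qquad Q(0-)=U,
\end{equation}
where the tie structure $\Ical$ and the number $U$ satisfy
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=1.6cm]
\item $Q$ is nondecreasing on $[0,1)$;
\item $P(r_m)\le Q(\ell_m)$ for every pool;
\item $\min\{w_N,Q(0)\}\le U\le Q(0)$.
\end{enumerate}
A symmetric equilibrium exists, each has at most $N/2$ pools, and
\begin{equation}\label{eq:TE}
\TE=N\int_{[0,1)}R\dd Q.
\end{equation}
A strictly increasing symmetric equilibrium exists if and only if $P'\ge0$ on
$[0,1]$. In that case it is the only symmetric equilibrium, and
$\TE=\bbeta\cdot\bw$.
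\end{lemma}

The number $U$ is the utility of the lowest type. Condition (E2) says that a
member of a pool does not gain by raising her effort slightly. It cannot hold
when $P$ is strictly increasing, which is why monotone rules produce no ties.

\subsection{Moment ironing}

By Lemma~\ref{lem:equilibria}, separation requires the polynomial
\eqref{eq:Pprime} to be nonnegative. Monotonicity requires each of its
coefficients $w_k-w_{k+1}$ to be nonnegative. For $N\ge4$ the first requirement
is strictly weaker.

For a finite nonnegative measure $\nu$ on $[0,1]$, define
\[
B_k^\nu=B_k+\int b_k\dd\nu\quad(1\le k\le N-1),\qquad B_0^\nu=B_N^\nu=0,\qquad
\beta_j^\nu=B_j^\nu-B_{j-1}^\nu.
\]
For $\bc\in\R^N$ with decreasing rearrangement $c_{(1)}\ge\cdots\ge c_{(N)}$,
the rearrangement inequality gives
\[
\Sigma(\bc):=\sum_{j=1}^Nc_{(j)}v_j=\max_{\bw\in\Wcal(\bv)}\bc\cdot\bw.
\]
Call $\bw$ \emph{assortative for} $\bc$ if it attains this maximum.
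Equivalently, group the ranks with equal $c_j$ into grades and order the grades
by $c_j$. Then $\bw$ is a lottery over assignments that give the best block of
prizes to the first grade, the next block to the second, and so on.

\begin{theorem}[Moment-ironing solution]\label{thm:moment}
For every $F$ and $\bv$,
\begin{equation}\label{eq:VS}
\VS=\max\{\bbeta\cdot\bw:\bw\in\Wcal(\bv),\ P'(\cdot\,;\bw)\ge0\text{ on }[0,1]\}
=\min_{\nu\ge0}\Sigma(\bbeta^\nu).
\end{equation}
The minimum is attained, and every minimizer consists of at most $N/2$ atoms.
Given a minimizer $\nu$, a rule $\bw\in\Wcal(\bv)$ is optimal if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bw$ is assortative for $\bbeta^\nu$, and
\item $P'(\cdot\,;\bw)\ge0$ on $[0,1]$, with equality at the atoms of $\nu$.
\end{enumerate}
\end{theorem}

Rank ironing raises each $B_k$ separately until the sequence is concave. Moment
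ironing may raise the $B_k$ only jointly, by the moments of one measure, and
the corrected coefficients need not decrease. A grade therefore need not
consist of adjacent ranks, and the lottery within a grade need not be uniform.

The optimum is computable. The set $\Wcal(\bv)$ is the image of the doubly
stochastic matrices under a linear map, and nonnegativity of a polynomial on an
interval is a semidefinite constraint \citep{Nesterov2000}. Hence
\eqref{eq:VS} is a semidefinite program of size polynomial in $N$.

\subsection{When adjacent pooling is optimal}

\begin{corollary}[Optimality of PAVA]\label{cor:iff}
If $\widehat\beta_j=\beta_j$ for all $j\le N-2$, then $\VS=\VM$. If this
condition fails and $v_1>\cdots>v_N$, then $\VS>\VM$.
\end{corollary}

To illustrate, take the distribution used by \citet{LiuLu2026}, with $N=5$ and
$q(x)=1+x/10+10x^7$. Then
\[
990\,\bbeta=(2556,\ 423,\ 390,\ 707,\ -4076),
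\]
and PAVA pools ranks $2$, $3$, and $4$. Let $\bv=(4,3,2,1,0)$. The assignment
that is assortative for $\bbeta$ is $\bw=(4,2,1,3,0)$, and
\[
P'(x;\bw)=8x^3+12(1-x)(2x-1)^2>0.
\]
So this assignment is optimal and $\nu=0$ is a minimizer. It gives
$\VS=13581/990$, whereas $\VM=13264/990$. The designer should award the
second-best prize for fourth place.

\section{Optimal grading with ties}\label{sec:ties}

\subsection{The optimum over symmetric equilibria}

For a given tie structure, the conditions in Lemma~\ref{lem:equilibria} are
linear in $\bw$. The designer prefers the smallest admissible $U$, which is
either $w_N$ or $Q(0)$. We therefore write $U=\bzeta\cdot\bw$ with
$\bzeta\in\{\bp(0),\bp^{\Ical}(0)\}$. With the convention
$\bp^{\Ical}(0-)=\bzeta$, let
\[
\bbeta^{\Ical,\bzeta}=N\int_{[0,1)}R\dd\bp^{\Ical}.
\]
Let $\Ccal(\Ical,\bzeta)$ be the convex cone generated by the vectors
\[
\bp^{\Ical}(0)-\bzeta,\qquad
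\bp^{\Ical}(x')-\bp^{\Ical}(x)\quad(0\le x<x'<1),\qquad
\bp^{\Ical}(\ell_m)-\bp(r_m).
\]

\begin{theorem}[Optimum with ties]\label{thm:ties}
For every $F$ and $\bv$, the value $\VT$ is attained, and
\[
\VT=\max_{\Ical,\bzeta}\ \inf_{\bgamma\in\Ccal(\Ical,\bzeta)}
\Sigma\bigl(\bbeta^{\Ical,\bzeta}+\bgamma\bigr),
\]
where $\Ical$ ranges over tie structures with at most $N/2$ pools. For a
maximizing pair, any $\bw\in\Wcal(\bv)$ that maximizes
$\bbeta^{\Ical,\bzeta}\cdot\bw$ subject to $\bgamma\cdot\bw\ge0$ for all
$\bgamma\in\Ccal(\Ical,\bzeta)$ is optimal, with efforts given by
\eqref{eq:effort}.
\end{theorem}

The problem thus reduces to a choice of at most $N$ endpoints, with a
semidefinite program for each choice. With three contestants it becomes a
maximization over one number.

\begin{corollary}[Three contestants]\label{cor:three}
If $N=3$, then $\VS=\VM$ and
\[
\VT=\max\left\{\VM,\ \max_{0\le s\le2/3}6c(s)\int_{3s/2}^1(x-s)R(x)\dd x\right\},
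\]
where
\[
c(s)=\min\left\{3(\bar v-v_3),\ \frac{v_1-\bar v}{\max\{s,1-s\}-1/3}\right\}.
\]
\end{corollary}

For $\bv=(1,1,0)$, the choice $s=1/2$ rewards the first and the last
contestant. The lowest three quarters of types exert no effort, while the
remaining types compete to avoid second place. When high ability is rare and
far above ordinary ability, this nearly doubles the PAVA value.

\subsection{The cost of monotonicity}

The size of the possible gain depends on the prizes through
\[
\kappa(\bv)=\frac{v_1-v_N}{v_1-\frac1{N-1}\sum_{j=2}^Nv_j}\in[1,N-1].
\]
The numerator is the largest gap that any rule can create between first and
second place. The denominator is the largest gap that a monotone rule can
create. The index equals $1$ for a single positive prize, $2-2/N$ for evenly
spaced prizes, and $N-1$ for $\bv=(1,\ldots,1,0)$.

\begin{theorem}[Sharp cost of monotonicity]\label{thm:sharp}
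For every $\bv$,
\[
\kappa(\bv)\le\sup_F\frac{\VT}{\VM}\le N-1.
\]
In particular, $\sup_{F,\bv}\VT/\VM=N-1$.
\end{theorem}

\subsection{Arbitrary ordinal rules and equilibria}

A general ordinal rule can punish a contestant who breaks a tie, and its
equilibria need not be symmetric. The performance-contingent optimum of
\citet{LiuLu2026} is an upper bound on $\VO$, but it does not control
$\VO/\VM$. If only a small fraction $u$ of types has non-negligible ability, an
absolute standard extracts effort of order $u$, while $\VM$ is of order $u^2$.
The next result uses the ordinal restriction directly.

\begin{theorem}[All ordinal rules]\label{thm:ordinal}
For every $N$ and $\bv$,
\[
2\kappa(\bv)-1\le\sup_F\frac{\VO}{\VM}\le2\kappa(\bv)+50.
\]
\end{theorem}

We have not tried to optimize the constant $50$. The theorem implies that the
largest ratio over all prize vectors is $2N+O(1)$. It also shows that PAVA
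secures a fixed fraction of the best ordinal outcome along a family of prize
vectors exactly when $\kappa$ is bounded on that family.

\section{Discussion and conclusion}\label{sec:conclusion}

With distinct prizes, monotonicity is costly whenever rank ironing changes a
coefficient outside the last two places. The designer then does better by
reversing some prizes than by averaging them. If she can also rely on an
equilibrium with ties, her gain can be as large as a factor of $N-1$.

These rules are available when prizes are objects that can be attached to any
rank. When rewards are status positions or market inferences from grades, a
designer may be unable to reverse them, and the monotone solution remains the
relevant one. Nonmonotone rules also rely on simultaneous moves, since a
contestant who saw her rivals' efforts might prefer to fall behind.

Three questions remain open. We do not know the exact value of $\VO$. We do not
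know whether the factor $N-1$ also covers asymmetric equilibria of rank-prize
rules, for which Theorem~\ref{thm:ordinal} gives only $2N+O(1)$. Finally, we
have no polynomial-time method for choosing the pools in
Theorem~\ref{thm:ties}.

\appendix
\section{Proofs for strictly increasing effort}

\subsection{Two preliminary facts}

\begin{lemma}\label{lem:monotone}
In any equilibrium of an ordinal rule, the effort and the interim prize of
contestant $i$ agree almost everywhere with nondecreasing right-continuous
functions $e_i$ and $Q_i$ of her quantile. Moreover,
$\mathrm de_i=q\dd Q_i$ on $(0,1)$.
\end{lemma}

\begin{proof}
Let $W(e)$ be her expected prize from effort $e$. If $e$ and $e'$ are best
responses of types $t<t'$, then
\[
t\bigl(W(e')-W(e)\bigr)\le e'-e\le t'\bigl(W(e')-W(e)\bigr).
\]
This forces $W(e')\ge W(e)$ and $e'\ge e$. The sets of best responses are thus
ordered, so at most countably many of them contain more than one point.
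Applying the same inequalities along fine partitions, and using the continuity
of $q$, gives $\mathrm de_i=q\dd Q_i$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\Ccal\subseteq\R^N$ be a convex cone containing $0$ whose elements have
coordinate sum zero. For every $\bc\in\R^N$,
\[
\max\{\bc\cdot\bw:\bw\in\Wcal(\bv),\ \bgamma\cdot\bw\ge0\text{ for all }\bgamma\in\Ccal\}
=\inf_{\bgamma\in\Ccal}\Sigma(\bc+\bgamma).
\]
\end{lemma}

\begin{proof}
The constant vector is feasible, and the left side equals
$\max_{\bw\in\Wcal(\bv)}\inf_{\bgamma\in\Ccal}(\bc+\bgamma)\cdot\bw$. The
objective is affine in each argument, both sets are convex, and $\Wcal(\bv)$ is
compact. The minimax theorem \citep{Sion1958} allows the maximum and the
infimum to be exchanged.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:equilibria}}

\begin{proof}
\emph{Step 1: necessity.}
Take a symmetric equilibrium, with $e$ and $Q$ as in
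Lemma~\ref{lem:monotone}. Let $\ell_m<r_m$ be the endpoints of the maximal
intervals on which $e$ is constant. Breaking a tie uniformly is the same as
giving each tied contestant a fresh uniform quantile in her pool. Hence $Q$ is
the average $Q_m$ of $P$ on pool $m$, and $Q=P$ almost everywhere outside the
pools.

As a deviating effort decreases to the effort of pool $m$, its prize converges
to $P(r_m)$. Thus $P(r_m)\le Q_m$, which is (E2). If $\ell_m>0$, the pool's
effort is positive, and a deviation from below gives $P(\ell_m)\le Q_m$.

Since $P$ is a nonconstant polynomial, each pool contains an interior point $z$
with $P(z)>Q_m$. Therefore $P'<0$ somewhere in $(z,r_m)$. If $\ell_m>0$, then
also $P'>0$ somewhere in $(\ell_m,z)$. Any $M$ pools thus produce at least
$2M-2$ sign changes of $P'$. As $P'$ has degree at most $N-2$, we obtain
$M\le N/2$. So the pools form a tie structure, $Q=P^{\Ical}$, and (E1) holds.

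Put $U=Q(0)-e(0)/a$, so that \eqref{eq:effort} holds. If $e(0)=0$, then
$U=Q(0)$. If $e(0)>0$, zero effort earns $w_N$, so $w_N\le U<Q(0)$. This
proves (E3).

\emph{Step 2: sufficiency.}
Suppose that (E1)--(E3) hold. Merge adjacent pools with the same average. This
changes neither $Q$ nor the validity of (E2). Off the pools, $Q$ is a
nonconstant polynomial, so the pools are the maximal intervals on which
\eqref{eq:effort} is constant, up to endpoints. Effort $e(x)$ therefore earns
$Q(x)$. Quantile $x$ does not gain by imitating $x'$, because
\[
q(x)\bigl(Q(x')-Q(x)\bigr)\le e(x')-e(x)
\]
by (E1) and the monotonicity of $q$.

Consider an unused effort $e'>e(0)$, and let $x\in(0,1]$ be the probability
that a rival's effort is below $e'$. The deviation earns $P(x)$ and uses at
least the effort $e(x-)$. The point $x$ is not interior to a pool. If it is the
right endpoint of a pool, (E2) gives $P(x)\le Q(x-)$. Otherwise $P(x)=Q(x-)$.
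The deviation is thus no better than the limit of imitating quantiles just
below $x$. An effort below $e(0)$ is available only if $U<Q(0)$, and then (E3)
gives $U\ge w_N$. Such an effort earns $w_N$, whereas $e(0)$ gives every type a
payoff of at least $U$.

\emph{Step 3: existence.}
Let $G$ be the greatest convex minorant of $x\mapsto\int_0^xP$. On each
component $(\ell,r)$ of the set where the two functions differ, $G$ is affine
and its slope is the average of $P$. This slope is at least $P(r)$, and it
equals $P(\ell)$ if $\ell>0$. The count in Step~1 shows that there are finitely
many components. Taking them as the pools makes $Q$ the right derivative of
$G$. So (E1) and (E2) hold, and we may take $U=Q(0)$.

\emph{Step 4: the remaining claims.}
Fubini's theorem applied to \eqref{eq:effort} gives \eqref{eq:TE}. The empty
tie structure satisfies (E1) exactly when $P'\ge0$. In that case no pool
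satisfies (E2), and (E3) forces $U=P(0)=w_N$. Then \eqref{eq:Pprime},
\eqref{eq:B}, and \eqref{eq:TE} give $\TE=\bbeta\cdot\bw$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moment}}

\begin{proof}
The first equality in \eqref{eq:VS} follows from Lemma~\ref{lem:equilibria}.
Constant rules have value zero and are never optimal, since $\VM>0$. Summation
by parts gives
\begin{equation}\label{eq:lagrangian}
\bbeta^\nu\cdot\bw=\bbeta\cdot\bw+\int P'(x;\bw)\dd\nu(x).
\end{equation}
Lemma~\ref{lem:dual}, applied to the cone $\{\bbeta^\nu-\bbeta:\nu\ge0\}$,
yields $\VS=\inf_\nu\Sigma(\bbeta^\nu)$.

Because $\bv$ is nonconstant, the vector with coordinates
$w_j^\circ=\bar v+\delta(N+1-2j)$ lies in $\Wcal(\bv)$ for small $\delta>0$. It
has $P'\equiv2\delta(N-1)$, so
\[
\Sigma(\bbeta^\nu)\ge\bbeta\cdot\bw^\circ+2\delta(N-1)\,\nu([0,1]).
\]
A minimizing sequence therefore has bounded mass, and a weak limit of a
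subsequence attains the infimum.

Fix a minimizer $\nu$. For every feasible $\bw$, \eqref{eq:lagrangian} gives
\[
\bbeta\cdot\bw\le\bbeta^\nu\cdot\bw\le\Sigma(\bbeta^\nu)=\VS.
\]
The first inequality binds exactly when $P'$ vanishes on the support of $\nu$.
The second binds exactly when $\bw$ is assortative for $\bbeta^\nu$.

At an optimal $\bw$, the polynomial $P'$ is nonzero and nonnegative, so its
interior zeros have even multiplicity. If it has $i$ interior zeros and $j\le2$
zeros at the endpoints, then $2i+j\le N-2$ and hence $i+j\le N/2$. The support
of $\nu$ is contained in this set of zeros, which completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:iff}}

\begin{proof}
The condition is equivalent to $\widehat B(k)=B_k$ for all $k\le N-2$. Note
that $b_k(0)=(N-1)\one\{k=N-1\}$, so an atom at $0$ raises only $B_{N-1}$. If
the condition holds, a suitable atom at $0$ gives
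$\bbeta^\nu=\widehat{\bbeta}$. Then $\VS\le\widehat{\bbeta}\cdot\bv=\VM$.

Conversely, suppose that the prizes are distinct and $\VS=\VM$. Then
$\bw^{\mathrm{PAVA}}$ is optimal in \eqref{eq:VS}. Let $\nu$ be a minimizer. By
\eqref{eq:B}, $B_k<kB_1$ for all $k\ge2$, so the first PAVA block is $\{1\}$.
Hence $w_1^{\mathrm{PAVA}}>w_2^{\mathrm{PAVA}}$, and
$P'(\cdot\,;\bw^{\mathrm{PAVA}})>0$ on $(0,1]$. Condition (ii) confines $\nu$
to $\{0\}$, so $B_k^\nu=B_k$ for $k\le N-2$.

The PAVA lottery gives positive probability to the assignment $\bv$. By (i),
$\bv$ is therefore assortative for $\bbeta^\nu$. Since the prizes are distinct,
$\bbeta^\nu$ is nonincreasing. Thus $B^\nu$ is a concave majorant of $B$, and
$B_k\le\widehat B(k)\le B_k^\nu=B_k$ for $k\le N-2$.
\end{proof}

\section{Proofs for ties and general ordinal rules}

Throughout this appendix, $F(t)=0$ for $t<a$.

\subsection{Proof of Theorem~\ref{thm:ties}}

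\begin{proof}
Fix $(\Ical,\bzeta)$, and put $Q=\bw\cdot\bp^{\Ical}$ and $U=\bzeta\cdot\bw$.
The inequalities $\bgamma\cdot\bw\ge0$ for $\bgamma\in\Ccal(\Ical,\bzeta)$ are
exactly $U\le Q(0)$, (E1), and (E2). The other half of (E3) holds because
$U\in\{w_N,Q(0)\}$. Every nonconstant $\bw$ satisfying these inequalities thus
has an equilibrium with $\TE=\bbeta^{\Ical,\bzeta}\cdot\bw$. A constant $\bw$
yields zero.

Conversely, take any symmetric equilibrium of a nonconstant rule. It has at
most $N/2$ pools. Lowering $U$ to $\min\{w_N,Q(0)\}$ gives an equilibrium of the
above form with weakly more effort. Lemma~\ref{lem:dual} now proves the formula
with a supremum over $(\Ical,\bzeta)$.

It remains to prove attainment. Take a maximizing sequence of equilibria. Pass
to a subsequence along which the number of pools is fixed and $\bw^n$, $U^n$,
$Q^n(0)$, and all endpoints converge. Discard the pools that shrink to points.
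The limit is a rule $\bw$ and a tie structure with $Q^n\to Q$ outside a finite
set, so (E1) and (E2) hold. The limit of $Q^n(0)$ is $Q(0)$ if a pool starting
exactly at $0$ along a subsequence survives, and it is $w_N$ otherwise. Hence
$\lim U^n\ge\min\{w_N,Q(0)\}$. Integration by parts turns \eqref{eq:TE} into
\[
\TE=-N\int_0^1R'Q\dd x-NaU.
\]
By bounded convergence, the limit with $U=\min\{w_N,Q(0)\}$ has $\TE\ge\VT>0$.
In particular $\bw$ is nonconstant, and Lemma~\ref{lem:equilibria} shows that
the limit is an equilibrium.
\end{proof}

\subsection{A bound on effort in symmetric equilibria}

\begin{lemma}\label{lem:level}
In a symmetric equilibrium of a nonconstant rule $\bw$, we have
$\TE=\int_0^b\Lambda(t)\dd t$, where for each $t\in(0,b)$ there is
$z\in[F(t),1]$ with
\[
\Lambda(t)\le N\int_z^1(1-x)P'(x;\bw)\dd x.
\]
Consequently, $\TE\le\sum_{k=1}^{N-1}(w_k-w_{k+1})^+B_k$.
\end{lemma}

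\begin{proof}
By \eqref{eq:TE}, we may take $\Lambda(t)=N\int_{\{x:q(x)>t\}}(1-x)\dd Q(x)$.
Write
\[
L(z)=\int_z^1(1-x)P'(x)\dd x=\int_z^1P-(1-z)P(z).
\]
For $t\ge a$ and $x=F(t)$, integration by parts gives
$\Lambda(t)/N=\int_x^1Q-(1-x)Q(x)$. If $x$ is in no pool, this equals $L(x)$,
because averaging preserves the integral over each pool. If
$x\in[\ell_m,r_m)$, it equals $\int_{r_m}^1P-(1-r_m)Q(\ell_m)$, which is at most
$L(r_m)$ by (E2).

For $t<a$, we have $\Lambda(t)/N=\int_0^1Q-U$. If $U\ge w_N=P(0)$, this is at
most $L(0)$. Otherwise (E3) gives $U=Q(0)$, and the preceding argument applies
with $x=0$.

Finally, $P'\le\sum_k(w_k-w_{k+1})^+b_k$, and the right side is nonnegative.
After this substitution we may lower $z$ to $F(t)$. Integrating over $t$ and
using \eqref{eq:B} gives the last claim.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:three}}

\begin{proof}
For $N=3$, $P'$ is affine, and it is nonnegative exactly when $\bw$ is
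monotone. So $\VS=\VM$, and every monotone rule yields at most $\VM$ in its
unique symmetric equilibrium.

Suppose that $w_1\le w_2$. With $u=1-z$, direct integration gives
\[
3\int_z^1(1-x)P'\dd x=3(w_1-w_2)u^2(1-u)+3(\bar v-w_3)u^3\le3(\bar v-v_3)u^3.
\]
Lemma~\ref{lem:level} then gives
\[
\TE\le3(\bar v-v_3)\E T_{(3)}=(\Delta_1+2\Delta_2)\E T_{(3)}
\le\bbeta\cdot\bv\le\VM.
\]

In the remaining case, $w_2<\min\{w_1,w_3\}$. Write
$\bw=(\bar v-c/3)(1,1,1)+c(1-s,0,s)$ with $c>0$ and $0<s<1$. For $N=3$, a vector
with the correct sum is feasible exactly when its coordinates lie in
$[v_3,v_1]$, that is, when $c\le c(s)$. Here $P'(x)=2c(x-s)$.

A pool with $\ell>0$ would contain an interior local maximum of $P$, by Step~1
of the proof of Lemma~\ref{lem:equilibria}. Since $P$ is strictly convex and
$P'(0)<0$, there is exactly one pool, $[0,r)$. If $r<1$, (E1) and (E2) require
$P(r)$ to equal the pool's average, which means $r=3s/2$. The case $r=1$
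satisfies (E2) exactly when $s\ge2/3$. In both cases the pool's average is below
$P(0)$, so its effort is zero by (E3). Thus
$\TE=6c\int_r^1(x-s)R(x)\dd x$, and $c=c(s)$ is best. The endpoint $s=0$ is a
monotone rule, so including it does not affect the maximum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
\emph{Step 1: the upper bound.}
Let $c=v_{\lceil N/2\rceil}$. For every $\bw\in\Wcal(\bv)$, we have
$(w_k-w_{k+1})^+\le(w_k-c)^++(c-w_{k+1})^+$. Hence
\[
\sum_k(w_k-w_{k+1})^+\le\sum_j|w_j-c|\le\sum_j|v_j-c|
=\sum_m\Delta_m\min\{m,N-m\},
\]
where the second inequality follows from convexity. Since $\widehat B$ is
concave and nonnegative, for $1\le k,m\le N-1$,
\begin{equation}\label{eq:tent}
\widehat B(m)\ge B_k\min\left\{\frac mk,\frac{N-m}{N-k}\right\}
\ge\frac{B_k\min\{m,N-m\}}{N-1}.
\end{equation}
Lemma~\ref{lem:level} and \eqref{eq:VM} now give
\[
\TE\le\Bigl(\max_kB_k\Bigr)\sum_m\Delta_m\min\{m,N-m\}\le(N-1)\VM.
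\]

\emph{Step 2: distributions with rare high ability.}
Write $\kappa=\kappa(\bv)$, and note that
\begin{equation}\label{eq:kappa}
\sum_m\Delta_m\frac{N-m}{N-1}=\frac1{N-1}\sum_j(v_1-v_j)=\frac D\kappa.
\end{equation}
For small $u>0$, choose a positive, continuously differentiable quantile
function $q_u$ with $q_u'>0$ and
\[
q_u(1-u-u^2)\le u^3,\qquad q_u(1-u)=1,\qquad q_u(1)\le1+u.
\]
As $u\to0$ with $N$ fixed, \eqref{eq:B} gives $B_1\le(1+o(1))\binom N2u^2$ and
$B_k=O(u^3)$ for $k\ge2$. All points $(k,B_k)$ lie below a line of the form
$y\mapsto B_1(N-y)/(N-1)+O(u^3)$. By \eqref{eq:VM} and \eqref{eq:kappa},
\begin{equation}\label{eq:rare}
\VM\le(1+o(1))\binom N2u^2\frac D\kappa.
\end{equation}

\emph{Step 3: the lower bound.}
Take a permutation $\bw$ of $\bv$ with $w_1=v_1$ and $w_2=v_N$. By
Lemma~\ref{lem:equilibria}, some $(\Ical,U)$ satisfies (E1)--(E3), and these
conditions do not involve $F$. We have $P(1)=v_1$ and $P<v_1$ on $(0,1)$, so
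(E2) rules out a pool ending at $1$. Thus $Q=P$ near $1$, and
$P'(1)=(N-1)D$. Under $q_u$, equation \eqref{eq:TE} gives
\[
\TE\ge N\int_{1-u}^1(1-x)P'(x)\dd x=(1+o(1))\binom N2u^2D.
\]
Comparison with \eqref{eq:rare} proves the lower bound. It equals $N-1$ at
$\bv=(1,\ldots,1,0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ordinal}}

\begin{proof}
We use two binomial estimates. First, \citet{Doerr2018} proves that
$\Pr(\Bin(N,p)>Np)\ge1/4$ whenever $\ln(4/3)/N\le p<1$. In particular,
\begin{equation}\label{eq:doerr}
\Pr\bigl(\Bin(N,k/N)\ge k+1\bigr)\ge\tfrac14,\qquad k=1,\ldots,N-1.
\end{equation}
Second, let $\pi(y)=\Pr(\Bin(N,y/N)\ge2)$ and $h(y)=y/(1+6y)$. For
$0\le y\le1$, the inequality $(1-s)^{N-2}\ge1-Ns$ gives
\begin{equation}\label{eq:pi}
\frac{2N}{N-1}\pi(y)=2N^2\int_0^{y/N}s(1-s)^{N-2}\dd s
\ge y^2\Bigl(1-\frac{2y}3\Bigr)\ge yh(y).
\end{equation}

\emph{Step 1: splitting total effort.}
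Fix an ordinal rule and an equilibrium, with $e_i$ and $Q_i$ as in
Lemma~\ref{lem:monotone}. Set $e_i(0-)=0$ and $Q_i(0-)=v_N$. Zero effort earns
at least $v_N$, so $\mathrm de_i\le q\dd Q_i$ on $[0,1)$ and $e_i\le Dq$. Let
$Q=N^{-1}\sum_iQ_i$ and $\bar e=\max_ie_i$, and abbreviate $y=N(1-x)$. Then
\begin{equation}\label{eq:split}
\TE=\frac1N\sum_i\int_{[0,1)}y\dd e_i
\le\int_{[0,1)}\bigl(y-h(y)\bigr)q\dd Q+\int_{[0,1)}h(y)\dd\bar e.
\end{equation}
For the last term we used $e_i\le\bar e$ and integration by parts, noting that
$h(y)$ decreases in $x$ and vanishes at $x=1$.

\emph{Step 2: the first integral is at most $48\VM$.}
Define
\[
H(y)=24\max\{\widehat B(z):z\in[0,N],\ |z-y|\le1\}.
\]
This function is concave and nonnegative on $[0,N]$. For an integer
$1\le m\le N-1$ and $|z-m|\le1$, concavity and nonnegativity of $\widehat B$
give $\widehat B(z)\le2\widehat B(m)$. Hence $H(m)\le48\widehat B(m)$.

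We claim that $(y-h(y))q(x)\le H(y)$. If $y\le1$, then $B_1\ge q(x)\pi(y)$, and
\eqref{eq:pi} gives $\pi(y)\ge yh(y)/4$. Therefore
\[
\bigl(y-h(y)\bigr)q(x)=6yh(y)q(x)\le24B_1\le H(y).
\]
If $y\ge1$, let $k=\min\{\lfloor y\rfloor,N-1\}$. By \eqref{eq:B} and
\eqref{eq:doerr}, $B_k\ge kq(x)/4$. Since $y\le2k$ and $|y-k|\le1$, we obtain
$yq(x)\le8B_k\le H(y)$.

Let $\overline P=P(\cdot\,;\bv)$. The contestants above a given quantile cannot
together receive more than the same number of top prizes. Hence
$\int_x^1Q\le\int_x^1\overline P$, with equality at $x=0$; this is Lemma~4 of
\citet{LiuLu2026}. Put $\widetilde H(x)=H(N(1-x))$. Because $-\widetilde H'$ is
nondecreasing and $Q(1-)\le v_1$,
\begin{align*}
\int_{[0,1)}\widetilde H\dd Q
&=\widetilde H(1)\bigl(Q(1-)-v_N\bigr)-\int_0^1\widetilde H'\,(Q-v_N)\dd x\\
&\le\widetilde H(1)D-\int_0^1\widetilde H'\,(\overline P-v_N)\dd x
=\sum_m\Delta_m\int_0^1\widetilde Hb_m\dd x.
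\end{align*}
Under the density $b_m$, the mean of $y$ is $m$. By Jensen's inequality, the
last sum is at most $\sum_m\Delta_mH(m)\le48\VM$.

\emph{Step 3: the second integral is at most $(2\kappa+2)\VM$.}
Let $A(x)$ be the expected number of contestants whose effort exceeds
$\bar e(x)$. This function is nonincreasing and right-continuous, and
$A(x)\le N(1-x)$.

Take $x<x'$ with $\bar e(x)<\bar e(x')$, where $e_i(x')$ is a best response for
every $i$. The latter holds for almost every $x'$. Let a contestant with
$e_i(x')=\bar e(x')$ lower her effort to a level slightly above $\bar e(x)$. The
weak ordering changes only if some rival's effort lies in
$(\bar e(x),\bar e(x')]$. This event has probability at most $A(x)-A(x')$.
Since the deviation is unprofitable,
\[
\bar e(x')-\bar e(x)\le Dq(x')\bigl(A(x)-A(x')\bigr).
\]
By right-continuity this holds for all $x<x'$, and so
$\mathrm d\bar e\le Dq\dd(-A)$ on $(0,1)$.

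Let $x_0=1-1/N$ and $y_t=\min\{1,N(1-F(t))\}$. Since $h\le1/6$,
\[
\int_{[0,x_0]}h(y)\dd\bar e\le\frac{Dq(x_0)}6
=\frac D6\int_0^b\one\{y_t=1\}\dd t.
\]
On the set $\{x>x_0:q(x)>t\}$ we have $h(y)\le h(y_t)$, and this set has mass at
most $y_t$ under $\mathrm d(-A)$. Writing $q(x)=\int_0^b\one\{t<q(x)\}\dd t$, we
obtain
\[
\int_{(x_0,1)}h(y)\dd\bar e\le D\int_0^by_th(y_t)\dd t.
\]
We have $h(1)+1/6=13/42<1/3$. So by \eqref{eq:pi}, the sum of the two
integrands is at most $\frac{2N}{N-1}\pi(y_t)$ for every $t$. Moreover,
$\pi(y_t)\le\Pr(T_{(2)}>t)$. Thus
\[
\int_{[0,1)}h(y)\dd\bar e\le\frac{2N}{N-1}DB_1.
\]
The first inequality in \eqref{eq:tent} with $k=1$, together with
\eqref{eq:kappa}, gives $DB_1\le\kappa\VM$. Since $\kappa\le N-1$, the integral
is at most $(2\kappa+2)\VM$. With \eqref{eq:split} and Step~2, this proves the
upper bound.

\emph{Step 4: the lower bound.}
For $N=2$ we have $\kappa=1$, and there is nothing to prove. Let $N\ge3$, and
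use the distributions $q_u$ from the proof of Theorem~\ref{thm:sharp}. Fix
$\eta>0$ with $2\eta D<\bar v-v_N$, and put
\[
\rho=(N-1)u,\qquad s=\rho(\bar v-v_N-2\eta D),\qquad v_*=\tfrac12(v_1+v_2).
\]
Consider the following ordinal rule.
\begin{enumerate}[label=(\alph*)]
\item If there is one leader and all others tie, the leader's expected prize is
$\bar v+s$. This is feasible for small $u$.
\item If two leaders tie and all others tie below them, the leaders receive
$v_1$ and $v_2$ in uniformly random order.
\item If there is a sole first, a sole second, and all others tie, the first two
receive $v_{N-1}$ and $v_N$. The first receives $v_N$ with probability $\eta$.
\end{enumerate}
The remaining prizes in these cases, and all prizes in every other case, are
assigned uniformly.

Let quantiles above $1-u$ exert an effort $\hat e>0$, and let the others exert
zero. A contestant faces exactly one high rival with probability
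$\rho+O(u^2)$, and more than one with probability $O(u^2)$. Her expected prizes
from zero effort, from an effort in $(0,\hat e)$, from $\hat e$, and from an
effort above $\hat e$ satisfy, respectively,
\begin{align*}
W_0&=\bar v+O(u^2),\\
W_{\mathrm{mid}}&\le\bar v+s+\rho(v_N+\eta D-\bar v)+O(u^2)
=\bar v-\rho\eta D+O(u^2),\\
W_1&=\bar v+s+\rho(v_*-\bar v)+O(u^2)
=\bar v+\rho(v_*-v_N-2\eta D)+O(u^2),\\
W_{\mathrm{up}}&\le W_1-\rho\eta D+O(u^2).
\end{align*}
The last line uses $v_*-(1-\eta)v_{N-1}-\eta v_N\ge\eta D$, which follows from
$v_{N-1}\le v_2$ and $\eta<1/2$.

For small $u$, therefore, $W_{\mathrm{mid}}<W_0<W_1$ and $W_{\mathrm{up}}<W_1$.
Set $\hat e=W_1-W_0$. Type $q_u(1-u)=1$ is indifferent between $0$ and $\hat e$,
and every other effort is inferior to one of these two. The profile is thus an
equilibrium, with
\[
\TE=Nu\hat e=N(N-1)u^2(v_*-v_N-2\eta D)+O(u^3).
\]
Divide by \eqref{eq:rare}, let $u\to0$, and then let $\eta\to0$. This gives
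\[
\sup_F\frac{\VO}{\VM}\ge\frac\kappa D\bigl(2D-(v_1-v_2)\bigr)\ge2\kappa-1,
\]
where the last inequality holds because $v_1-v_2\le D/\kappa$ by
\eqref{eq:kappa}.
\end{proof}

\end{document}
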